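\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\lk}{\ell k}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\L}{\mathcal L}
\newcommand{\HH}{\mathbb H}
\newcommand{\s}{\bm s}
\newcommand{\e}{\bm e}
\newcommand{\vv}{\bm v}
\newcommand{\ww}{\bm w}
\newcommand{\uu}{\bm u}
\newcommand{\HFLh}{\widehat{HFL}}
\newcommand{\st}{s_{\mathrm{top}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Fibered and strongly quasi-positive $L$-space links\\ with many components}
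\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cavallo and Liu showed that special $L$-space links are fibered and strongly quasi-positive, and proved the converse for two components. We show that the converse fails for every number $n\geq3$ of components. We give a weaker condition on the $H$-function, which is sufficient for all $n$ and necessary for $n\leq3$. For arbitrary $n$ we also characterize, in terms of chordal graphs, a class of $L$-space links whose sublinks are all split or fibered and strongly quasi-positive. It follows that the linking graph of a positive braid $L$-space link is chordal.
\end{abstract}

\section{Introduction}

A knot with a positive $L$-space surgery is fibered and strongly quasi-positive \cite{Ghiggini,Hedden,Ni07,OS05}, while an $L$-space link need not have either property. Cavallo and Liu \cite{CL} proposed to recognize the links which have both from their $H$-function.

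Let $\L=L_1\cup\dots\cup L_n$ be an oriented $L$-space link in $S^3$, with $H$-function $H=H_\L$ defined on the lattice $\HH(\L)$. We write $[n]=\{1,\dots,n\}$ and $|\vv|=v_1+\dots+v_n$. For $B\subset[n]$, the vector $\e_B$ is the indicator of $B$ and $\L_B$ is the corresponding sublink; we put $\bm1=\e_{[n]}$. Throughout the paper $\s=\s(\L)\in\HH(\L)$ is the point with coordinates
\[s_i=g_3(L_i)+\frac{\lk(L_i,\L\setminus L_i)}2\:.\]
In the terminology of \cite{CL}, the link is \emph{type (B)} if $H(\s)=0$. It is \emph{special} if moreover
\begin{equation}\label{special}
H(\s-\bm1)=1\qquad\text{and}\qquad H(\vv)=H(\bar\vv)\ \text{ whenever }\ |\vv|\geq|\s|-n\:,
\end{equation}
where $\bar\vv$ is obtained by replacing each $v_i\geq s_i$ with $\infty$. Cavallo and Liu prove that special links are fibered and strongly quasi-positive, and that the converse holds when $n=2$. They leave the converse open for $n\geq3$. It is false.

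\begin{proposition}\label{prop:examples}
For every $n\geq3$ there are infinitely many prime, fibered, strongly quasi-positive $L$-space links with $n$ components and $H(\s-\bm1)=n-1$. None of them is special.
\end{proposition}

To find a better condition we consider, for $\vv\in\HH(\L)$ and $k\geq0$, the simplicial complex
\[K_k(\vv)=\{B\subset[n]\mid H(\vv-\e_B)\leq k\}\:.\]
We say that $\L$ is \emph{acyclic} if it is type (B) and
\[\widetilde H_*(K_k(\vv);\Z/2)=0\quad\text{ for all }(k,\vv)\neq(0,\s)\text{ with }|\vv|\geq|\s|\:.\]
Here the complex with no faces has trivial reduced homology, while $\{\emptyset\}$ has $\widetilde H_{-1}=\Z/2$. This is a finite condition, and it can be checked from the Alexander polynomials of the sublinks of $\L$, since these determine $H$ \cite{GN}.

\begin{theorem}\label{thm:sufficient}
An acyclic $L$-space link is fibered and strongly quasi-positive, and $g_3(\L)+n-1=|\s|$. Special links are acyclic, and so are the links of Proposition \ref{prop:examples}.
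\end{theorem}

\begin{theorem}\label{thm:necessary}
An $L$-space link is fibered and strongly quasi-positive if and only if it is acyclic, provided that one of the following holds:
\begin{enumerate}[a)]
\item $n\leq3$;
\item $n=4$ and $K_1(\s)$ is not the boundary of a tetrahedron;
\item the full link Floer complex of $\L$ is formal, as is the case for plumbed $L$-space links \emph{\cite{BLZ}};
\item $\L$ is the closure of a positive braid.
\end{enumerate}
\end{theorem}

We have not been able to remove the proviso. The only obstacle is the possibility of higher differentials in a spectral sequence of Gorsky and N\'emethi, see Remark \ref{rem:gap}. However, if we take sublinks into account then we obtain an equivalence for every $n$.

We call a link \emph{positively fibered} if each class in $H^1(S^3\setminus\L;\Z)$ which is positive on all the meridians is a fibered class. We call an $L$-space link \emph{stable} if $H(\vv)=H(\min(\vv,\s))$ for all $\vv$, the minimum being taken coordinatewise. For a graph $G$ on $[n]$, let $G[B]$ be the subgraph induced on $B$ and $\alpha(B)$ the largest size of an independent subset of $B$. Recall that $G$ is \emph{chordal} if it has no induced cycle of length at least four.

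\begin{theorem}\label{thm:chordal}
Let $\L$ be an $n$-component $L$-space link and $G$ a graph on $[n]$. The following are equivalent.
\begin{enumerate}[a)]
\item For every non-empty $I\subset[n]$, the sublink $\L_I$ is positively fibered and strongly quasi-positive if $G[I]$ is connected, and it is split otherwise.
\item The graph $G$ is chordal, $\L$ is stable, and $H(\s-\e_B)=\alpha(B)$ for every $B\subset[n]$.
\end{enumerate}
If these conditions hold and $G$ is connected, then $\L$ is acyclic.
\end{theorem}

When $G$ is complete, b) says that $\L$ is stable and special. Thus, among stable links, being special means that \emph{all} sublinks are positively fibered and strongly quasi-positive. The theorem also gives an obstruction to being an $L$-space link. The \emph{linking graph} of $\L$ has an edge $ij$ whenever $\lk(L_i,L_j)\neq0$.

\begin{corollary}\label{cor:braid}
If the closure of a positive braid is an $L$-space link, then it satisfies the conditions of Theorem \ref{thm:chordal} with $G$ its linking graph. In particular, this graph is chordal.
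\end{corollary}

For instance, doubling both components of the positive Hopf link with framing zero gives a positive braid link whose linking graph is a square. Hence this is not an $L$-space link.

As in \cite{CL}, we detect strong quasi-positivity with Cavallo's criterion \cite{Cavallo20} and compute with the spectral sequence of \cite{GN}. The homology of the complexes $K_k(\vv)$ is the local lattice homology of \cite{GN}; in commutative algebra they are the upper Koszul complexes of monomial ideals \cite{MS}. The other ingredients are Bennequin's inequality, the Thurston norm, and Ni's homological action \cite{Ni14}. The idea of detecting split links with this action is taken from Wang \cite{Wang}.

Section \ref{sec:background} collects what we need about link Floer homology, and Section \ref{sec:H} does the same for the $H$-function. The results above are proved in Section \ref{sec:proofs}.

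\section{Basics of link Floer homology}\label{sec:background}
\subsection{The groups \texorpdfstring{$HFL^-$}{HFL-} and \texorpdfstring{$\HFLh$}{HFLhat}}

We work over $\F=\Z/2$. A Heegaard diagram for $\L$, with basepoints $w_i,z_i$ on $L_i$, gives a finitely generated free complex over $\F[U_1,\dots,U_n]$ with homology $HF^-(S^3)=\F[U]$, where each $U_i$ acts as $U$ \cite{OSlinks}. It is filtered by $\HH(\L)=\prod_i\left(\Z+\lk(L_i,\L\setminus L_i)/2\right)$, which we order coordinatewise. The subcomplex $A^-(\vv)$ is spanned by the monomials $U_1^{a_1}\cdots U_n^{a_n}\mathbf x$ of Alexander grading $\preceq\vv$. It is a free module, and $U_iA^-(\vv)\subset A^-(\vv-\e_i)$. For $I\subset[n]$ we set
\[Q_I(\vv)=A^-(\vv)\Big/\sum_{i\in I}A^-(\vv-\e_i)\:,\qquad \widehat Q(\vv)=Q_{[n]}(\vv)\Big/\sum_{i=1}^nU_iQ_{[n]}(\vv+\e_i)\:.\]
Then $HFL^-(\vv)=H_*(Q_{[n]}(\vv))$ and $\HFLh(\vv)=H_*(\widehat Q(\vv))$.

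Since all the subcomplexes involved are spanned by monomials, $Q_I(\vv)$ is quasi-isomorphic to the total complex of the cube $\{A^-(\vv-\e_B)\}_{B\subset I}$, whose edges are the inclusions. Likewise, $\widehat Q(\vv)$ is quasi-isomorphic to the total complex of the cube $\{Q_{[n]}(\vv+\e_B)\}_{B\subset[n]}$, whose edges are the $U_i$. A cube is acyclic if all its edges in one direction are quasi-isomorphisms.

\begin{lemma}\label{lem:support}
If $HFL^-(\ww)=0$ for all $\ww\succ\vv$, then the quotient map $HFL^-(\vv)\to\HFLh(\vv)$ is an isomorphism. On an upward closed subset of $\HH(\L)$, the group $HFL^-$ vanishes identically if and only if $\HFLh$ does.
\end{lemma}
\begin{proof}
The first claim follows from the second cube above. The Alexander gradings are bounded from above, so the second claim follows from the first by descending induction.
\end{proof}

\subsection{Fibered and strongly quasi-positive links}

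Let $\HFLh(\L,t)=\bigoplus_{|\vv|=t}\HFLh(\vv)$, and let $\st$ be the largest $t$ for which this group is non-zero. By \cite{Ni06} one has $2\st=n-\chi(\L)$, where $\chi(\L)$ is the maximal Euler characteristic of a Seifert surface without closed components. For a fibered link this gives $\st=g_3(\L)+n-1$.

Setting all the $U_i$ equal to zero yields a complex filtered by subcomplexes $\widehat A(t)$, where $t=|\vv|$. Its homology in degree zero is $\F$, and $\tau(\L)$ is the least $t$ such that the generator comes from $H_0(\widehat A(t))$, see \cite{Cavallo18}. The inclusion of $\widehat A(\st)$ is a quasi-isomorphism, and therefore
\begin{equation}\label{tau}
\tau(\L)=\st\quad\Longleftrightarrow\quad H_0(\widehat A(\st))\longrightarrow\HFLh_0(\L,\st)\ \text{ is non-zero.}
\end{equation}

\begin{theorem}\label{thm:detection}
A link is fibered if and only if $\dim\HFLh(\L,\st)=1$ \emph{\cite{Ghiggini,Ni07}}. A fibered link is strongly quasi-positive if and only if $\tau(\L)=\st$ \emph{\cite[Theorem 1.1]{Cavallo20}}.
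\end{theorem}

\begin{lemma}\label{lem:bennequin}
If $\L$ is strongly quasi-positive then $\st\leq|\s|$.
\end{lemma}
\begin{proof}
Write $\L$ as the closure of a strongly quasi-positive braid $\beta$ with $d$ strands and $b$ bands, and let $\beta_i$ be the subbraid closing to $L_i$. The link bounds a surface made of $d$ disks and $b$ bands. Applying Bennequin's inequality \cite{Bennequin} to each $\beta_i$, we get
\[-\chi(\L)\leq b-d=sl(\beta)=\sum_isl(\beta_i)+2\sum_{i<j}\lk(L_i,L_j)\leq2|\s|-n\:.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:positively}
A link is positively fibered if and only if there is a point $\bm a\in\HH(\L)$ such that $\HFLh(\bm a)\cong\F$ and $\HFLh(\vv)=0$ unless $\vv\preceq\bm a$.
\end{lemma}
\begin{proof}
Either condition implies that $\L$ is fibered, hence non-split. Both conditions hold for the unknot and the Hopf links. We exclude these, so that the fiber of any fibration of the complement has negative Euler characteristic.

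Let $x$ be the Thurston norm. By \cite[Theorem 1.1]{OSnorm}, for $\bm p\succeq0$ we have
\[x(\bm p)+|\bm p|=2\max\{\langle\bm p,\vv\rangle\mid\HFLh(\vv)\neq0\}\:.\]
So $x$ is linear on the positive orthant exactly when the support of $\HFLh$ has a largest element $\bm a$. In this case $\HFLh(\bm a)=\HFLh(\L,\st)\cong\F$.

By \cite{Thurston}, the maximal cones on which $x$ is linear are rational, a fibered class lies in the interior of one of them, and all the integral classes in that interior are fibered. If $x$ is linear on the orthant, then the open orthant lies in the interior of the cone containing the fibered class $\bm1$, and $\L$ is positively fibered. If it is not, then some positive integral class lies on a wall between two cones, and this class is not fibered.
\end{proof}

\subsection{The homological action}

Let $\zeta$ be a path on the Heegaard surface from $w_i$ to $w_j$, with $i\neq j$. Count the same disks as in the differential, weighted by the intersection number of their $\alpha$-boundary with $\zeta$. This defines a filtered $\F[U_1,\dots,U_n]$-linear map $X_\zeta$, and by \cite[Section 5]{Zemke} one has
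\begin{equation}\label{homotopy}
\partial X_\zeta+X_\zeta\partial=U_i+U_j\:.
\end{equation}
The map induced on $\HFLh$ is Ni's action of the class of $\zeta$ on the sutured Floer homology of the link exterior, and it squares to zero \cite{Ni14}. The next lemma is a version of an argument in \cite{Ni14,Wang}.

\begin{lemma}\label{lem:action}
If $\L$ is non-split, then the kernel of $X_\zeta$ on $\HFLh(\L,\st)$ is strictly larger than its image.
\end{lemma}
\begin{proof}
Decompose the exterior along a suitably oriented Seifert surface of Euler characteristic $\chi(\L)$. The decomposition is well-groomed, and the result is a taut sutured manifold with Floer homology $\HFLh(\L,\st)$ \cite{Juhasz}. By \cite{Gabai} this manifold has a well-groomed hierarchy ending in product balls. These have Floer homology $\F$, with trivial action.

For a well-groomed decomposition, Juh\'asz's inclusion and projection maps commute with the homological action \cite[Theorem 1.1]{Ni14}. We thus obtain maps $\iota:\F\to\HFLh(\L,\st)$ and $\pi:\HFLh(\L,\st)\to\F$ with $\pi\iota=\mathrm{id}$, $X_\zeta\iota=0$ and $\pi X_\zeta=0$. The class $\iota(1)$ is in the kernel but not in the image.
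\end{proof}

\section{The \texorpdfstring{$H$}{H}-function and \texorpdfstring{$L$}{L}-space links}\label{sec:H}
\subsection{Properties of the \texorpdfstring{$H$}{H}-function}

From now on $\L$ is an $L$-space link, meaning that all its sufficiently large positive surgeries are $L$-spaces. Its sublinks are then $L$-space links, and $H_*(A^-(\vv))\cong\F[U]$ for every $\vv$ \cite{LiuY}. The generator has degree $-2H(\vv)$, and the inclusions are injective on homology. We use the following facts from \cite{BG,GN,OS05}.
\begin{enumerate}[(H1)]
\item One has $H\geq0$ and $H(\vv-\e_i)-H(\vv)\in\{0,1\}$.
\item If $v_j\gg0$ for all $j\notin I$, then $H(\vv)$ is the value of $H_{\L_I}$ at the point with coordinates $v_i-\lk(L_i,\L\setminus\L_I)/2$, for $i\in I$. This shift sends $\s$ to $\s(\L_I)$. Also, $H(\vv)=0$ if all $v_j\gg0$.
\item For an $L$-space knot $K$ one has $H_K(v)=0$ if and only if $v\geq g_3(K)$.
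\item One has $\chi(HFL^-(\vv))=\sum_{B\subset[n]}(-1)^{|B|-1}H(\vv-\e_B)$. For $n\geq2$ this is a coefficient of the multi-variable Alexander polynomial, so it vanishes for split links.
\end{enumerate}
The set $S_k=\{\vv\mid H(\vv)\leq k\}$ is upward closed. By (H1)--(H3),
\begin{equation}\label{levels}
S_0\subset\{\vv\mid\vv\succeq\s\}\:,\qquad\text{and for each $i$ there is a }\vv\in S_k\text{ with }v_i=s_i-k\:.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $\bm a\in\HH(\L)$. The group $\HFLh(\vv)$ vanishes for all $\vv\not\preceq\bm a$ if and only if $H(\vv)=H(\min(\vv,\bm a))$ for all $\vv$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:support} we may replace $\HFLh$ with $HFL^-$. The condition on $H$ says that $A^-(\vv-\e_i)\to A^-(\vv)$ is a quasi-isomorphism whenever $v_i>a_i$. If this holds, then the cube computing $HFL^-(\vv)$ is acyclic for such $\vv$.

Conversely, $Q_{\{i\}}(\vv)$ has a filtration, finite in each degree, whose graded pieces are the complexes $Q_{[n]}(\ww)$ with $\ww\preceq\vv$ and $w_i=v_i$. If $v_i>a_i$ then these are acyclic, and so is $Q_{\{i\}}(\vv)$.
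\end{proof}

\subsection{The spectral sequence}

We restate the spectral sequence of \cite{GN}, where its collapse for $n\leq3$ is also proved, in terms of the complexes $K_k(\vv)$.

\begin{proposition}\label{prop:ss}
For each $\vv$ there is a spectral sequence converging to $HFL^-(\vv)$ with
\[E^2_{j,-2k}=\widetilde H_{j-1}(K_k(\vv);\F)\:.\]
This group has Maslov grading $j-2k$ and vanishes unless $0\leq j\leq n-1$. The differential $d^r$ maps $E^r_{j,q}$ to $E^r_{j-r,q+r-1}$ and vanishes for even $r$. The column $E^\infty_{0,*}$ is the image of $H_*(A^-(\vv))$. The sequence collapses at $E^2$ if $n\leq3$, or if the full link Floer complex is formal.
\end{proposition}
\begin{proof}
Filter the cube $\{A^-(\vv-\e_B)\}$ by $j=|B|$. The homology of $A^-(\vv-\e_B)$ vanishes in odd degrees. In degree $-2k$ it is $\F$ if $B\in K_k(\vv)$, and zero otherwise. The inclusions are injective on homology, so the row $q=-2k$ of the $E^1$-page is the augmented chain complex of $K_k(\vv)$. This gives everything except the last case.

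The full complex is a complex over $\F[U_1,V_1,\dots,U_n,V_n]$. Its part in Alexander grading $\vv$ is $A^-(\vv)$, and the $V_i$ act as the inclusions. Formality means that it is quasi-isomorphic over this ring to its homology. In that case we may replace each vertex of the cube by its homology, so $HFL^-(\vv)$ has the same finite dimension as $E^2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\subsection{Acyclic \texorpdfstring{$L$}{L}-space links}

Put $\Omega=\{\vv\in\HH(\L)\mid|\vv|\geq|\s|\}$. Both $\Omega$ and $\Omega\setminus\{\s\}$ are upward closed.

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
Suppose that $\L$ is acyclic. By \eqref{levels} we have $K_0(\s)=\{\emptyset\}$. Proposition \ref{prop:ss} shows that $HFL^-$ vanishes on $\Omega\setminus\{\s\}$, and that $HFL^-(\s)\cong\F$ is generated by the image of a cycle $z\in A^-(\s)$ of degree zero. By Lemma \ref{lem:support} the same statements hold for $\HFLh$. Hence $\st=|\s|$ and $\HFLh(\L,\st)\cong\F$, so $\L$ is fibered and $g_3(\L)+n-1=|\s|$.

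Setting the $U_i$ equal to zero turns $z$ into a cycle in $\widehat A_0(\st)$ which maps to the generator of $\HFLh_0(\L,\st)$. By \eqref{tau} and Theorem \ref{thm:detection}, the link is strongly quasi-positive.

Now suppose that $\L$ is special. For $k\geq1$ the complex $K_k(\s)$ is the full simplex. A point $\vv\in\Omega\setminus\{\s\}$ has $v_i>s_i$ for some $i$, and then \eqref{special} gives $H(\vv-\e_B)=H(\vv-\e_B-\e_i)$ whenever $i\notin B$. So $K_k(\vv)$ either has no faces or is a cone with apex $i$, and $\L$ is acyclic. The links of Proposition \ref{prop:examples} are treated in Subsection \ref{sec:examples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}, cases a), b) and c)]
Let $\L$ be fibered and strongly quasi-positive. By Lemmas \ref{lem:bennequin} and \ref{lem:support} and Theorem \ref{thm:detection},
\begin{equation}\label{bound}
HFL^-(\vv)=0\ \text{ if }|\vv|>|\s|\:,\qquad\qquad\sum_{\vv\in\Omega}\dim HFL^-(\vv)\leq1\:.
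\end{equation}

Assume first that the spectral sequence collapses at $E^2$ for all $\vv\in\Omega$. Let $\vv$ be a minimal element of $S_0$. Then $\vv\succeq\s$ and $K_0(\vv)=\{\emptyset\}$, so $HFL^-(\vv)\neq0$. By \eqref{bound} this forces $\vv=\s$, and $\L$ is type (B). The group $\widetilde H_{-1}(K_0(\s))$ already accounts for the one dimension allowed by \eqref{bound}. Hence all the other $E^2$-terms over $\Omega$ vanish, and $\L$ is acyclic. In view of Proposition \ref{prop:ss}, this settles a) and c).

Let $n=4$. The only possible higher differential is
\[d^3:\widetilde H_2(K_{k+1}(\vv))\longrightarrow\widetilde H_{-1}(K_k(\vv))\:.\]
Suppose that it is non-zero for some $\vv\in\Omega$. Then $\vv$ is a minimal element of $S_k$, and $K_{k+1}(\vv)$ is the boundary of a tetrahedron. We claim that all the elements of $S_k$ are $\succeq\vv$.

If not, choose a minimal $\ww$ such that $\ww\succeq\vv$ and $\ww\succeq\uu$ for some $\uu\in S_k$ with $\uu\not\succeq\vv$. Then $\ww=\max(\uu,\vv)$, and $\ww\neq\vv$ because $\vv$ is minimal in $S_k$. Every element of the non-empty set $P=\{i\mid w_i>v_i\}$ is a vertex of $K_k(\ww)$. An index $j$ with $u_j<v_j$ is a vertex outside $P$.

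There is no edge $\{i,l\}$ of $K_k(\ww)$ with $i\in P$ and $l\notin P$. Otherwise $\uu'=\ww-\e_i-\e_l$ would lie in $S_k$ with $\uu'\not\succeq\vv$, and $\ww-\e_i\succeq\uu',\vv$ would contradict the choice of $\ww$. So $\widetilde H_0(K_k(\ww))\neq0$. This group survives to $E^\infty$, which contradicts \eqref{bound} because $|\ww|>|\s|$. The claim is proved.

By the claim and \eqref{levels} we have $\vv\preceq\s-k\bm1$. Since $\vv\in\Omega$, it follows that $k=0$ and $\vv=\s$, which is the case excluded in b). Thus the spectral sequence collapses over $\Omega$, and we conclude as before.
\end{proof}

\begin{remark}\label{rem:gap}
The proof applies to any link for which the spectral sequence collapses over $\Omega$. We do not know whether this is true of every fibered, strongly quasi-positive $L$-space link, and we know no counterexample to Theorem \ref{thm:necessary} without its proviso. Formality cannot be assumed in general: Hendricks, Stoffregen and Zemke \cite{HSZ} show that it fails for the Borromean rings. They also give a sufficient condition for formality which depends only on $H$, and which can be used in case c).
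\end{remark}

\subsection{Sublinks and chordal graphs}

\begin{lemma}\label{lem:graph}
Let $G$ be a chordal graph on $[n]$. There is a chain $J=I_0\subset\dots\subset I_r=[n]$, where $J$ contains exactly one vertex of each component of $G$ and $I_t=I_{t-1}\sqcup\{y_t\}$, and there are vertices $x_t\in I_{t-1}$ such that
\begin{equation}\label{cone}
\alpha(B\cup\{y_t\})=\alpha(B\cup\{x_t,y_t\})\quad\text{ for all }B\subset I_{t-1}\:.
\end{equation}
The sum $\sum_{B\subset[n]}(-1)^{|B|-1}\alpha(B)$ is $1$ if $G$ is connected and $0$ otherwise. If $G$ is connected, then the complex $\{B\mid\alpha(B)\leq k\}$ is contractible for every $k\geq1$.
\end{lemma}
\begin{proof}
Take a component of $G$ with at least two vertices. By \cite{Dirac} it has a vertex $y$ whose neighbors form a clique; let $x$ be one of these neighbors. In an independent set containing $x$ we may replace $x$ with $y$, which gives \eqref{cone}. Deleting $y$ does not disconnect the component. We repeat this until one vertex is left in each component.

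By \eqref{cone}, the terms of the sum which involve $y_r$ cancel in pairs. Iterating, we are left with $\sum_{B\subset J}(-1)^{|B|-1}|B|$, which is $1$ if $|J|=1$ and $0$ otherwise. Similarly, the link of $y_t$ in $\{B\subset I_t\mid\alpha(B)\leq k\}$ is a cone with apex $x_t$, so deleting $y_t$ preserves the homotopy type. For connected $G$ we end with a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chordal}]
\emph{a) implies b).} Suppose that $G[I]$ is connected, and let $\bm a$ be the point given by Lemma \ref{lem:positively} for $\L_I$. Lemma \ref{lem:stable} and (H2) give $H_{\L_I}(\bm a)=0$, so $\bm a\succeq\s(\L_I)$. Lemma \ref{lem:bennequin} gives $|\bm a|\leq|\s(\L_I)|$. Hence $\bm a=\s(\L_I)$. By Lemma \ref{lem:support}, Theorem \ref{thm:detection} and \eqref{tau},
\begin{equation}\label{corner}
HFL^-(\L_I,\s(\L_I))\cong\F\:,\quad\text{supported in Maslov grading }0\:.
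\end{equation}

Fibered links are non-split, so a splitting sphere for a sublink never separates two components which are adjacent in $G$. By induction, $\L$ is the split union of the sublinks given by the components of $G$. The K\"unneth formula \cite{OSlinks} now shows that $\HFLh(\L)$ is supported in $\{\vv\preceq\s\}$. So $\L$ is stable by Lemma \ref{lem:stable}.

Put $\rho(B)=H(\s-\e_B)$. By stability and (H2), the corresponding function for $\L_I$ is the restriction of $\rho$ to subsets of $I$. Let $c(I)=1$ if $G[I]$ is non-empty and connected, and $c(I)=0$ otherwise. By (H4) and \eqref{corner} we have $c(I)=\sum_{B\subset I}(-1)^{|B|-1}\rho(B)$, and M\"obius inversion gives
\begin{equation}\label{mobius}
\rho(B)=\sum_{I\subset B}(-1)^{|I|-1}c(I)\:.
\end{equation}
If $G[B]$ is chordal, then Lemma \ref{lem:graph} and the same inversion show that the right-hand side is $\alpha(B)$. It remains to prove that $G$ is chordal.

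Suppose that $G[Z]$ is a cycle of length $m\geq4$. It has $m$ connected subsets of each size $1,\dots,m-1$. By \eqref{mobius}, we have $\rho(Z)=1$ if $m$ is odd and $\rho(Z)=m-1$ if $m$ is even. Deleting a vertex leaves a path, on which $\rho$ equals $\lfloor m/2\rfloor$. By (H1) the value $\rho(Z)$ is $\lfloor m/2\rfloor$ or $\lfloor m/2\rfloor+1$. This forces $m=4$ and $\rho(Z)=3$.

For the link $\L_Z$ at the point $\s(\L_Z)$ we then find that $K_0=\{\emptyset\}$, that $K_1$ is a square, that $K_2$ is the boundary of a tetrahedron, and that $K_k$ is the full simplex for $k\geq3$. The $E^2$-page has three generators, in bidegrees $(0,0)$, $(2,-2)$ and $(3,-4)$, and no differential connects them. This contradicts \eqref{corner}.

\medskip
\emph{b) implies a).} Condition b) passes to sublinks by (H2), so it is enough to consider $I=[n]$. By Lemma \ref{lem:stable}, the groups $\HFLh$ and $HFL^-$ are supported in $\{\vv\preceq\s\}$.

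Suppose that $G$ is connected. If $\vv\in\Omega\setminus\{\s\}$, then by stability $K_k(\vv)$ has no faces or is a cone. For $k\geq1$ the complex $K_k(\s)$ is contractible by Lemma \ref{lem:graph}. So $\L$ is acyclic. By Theorem \ref{thm:sufficient} it is strongly quasi-positive and $\HFLh(\s)\cong\F$, and by Lemma \ref{lem:positively} it is positively fibered.

Suppose that $G$ is disconnected. Take $J$ as in Lemma \ref{lem:graph}, choose distinct $i,j\in J$, and let $\zeta$ be a path from $w_i$ to $w_j$. Put $A=A^-(\s)$ and $P=A/\sum_{l\in J}U_lA$. The quotient maps
\[P\longrightarrow Q_J(\s)\longrightarrow Q_{[n]}(\s)\longrightarrow\widehat Q(\s)\]
commute with $X_\zeta$, which is a chain map on all four complexes by \eqref{homotopy}. We check that they are quasi-isomorphisms.

Since $A$ is free, $P$ is quasi-isomorphic to the cube indexed by $B\subset J$ whose vertices are copies of $A$ and whose edges are the $U_l$. In particular $H_0(P)\cong\F$. The maps $\prod_{l\in B}U_l:A\to A^-(\s-\e_B)$ send this cube to the cube for $Q_J(\s)$, and they induce the first arrow. Each of them is a quasi-isomorphism, because $H(\s-\e_B)=|B|$ for $B\subset J$.

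The second arrow is the composition of the maps $Q_{I_{t-1}}(\s)\to Q_{I_t}(\s)$. The kernel of such a map is $Q_{I_{t-1}}(\s-\e_{y_t})$. By \eqref{cone}, all the edges of its cube in the direction $x_t$ are quasi-isomorphisms, so it is acyclic. The third arrow is a quasi-isomorphism by Lemma \ref{lem:support}. We conclude that $\st=|\s|$ and that $\HFLh(\L,\st)\cong H_*(P)$, compatibly with $X_\zeta$.

Let $D=A/\sum_{l\in J\setminus\{j\}}U_lA$, so that $P=D/U_jD$. On $D$, Equation \eqref{homotopy} reads $\partial X_\zeta+X_\zeta\partial=U_j$. Hence there is a short exact sequence
\[0\longrightarrow H_*(D)\overset{p}{\longrightarrow}H_*(P)\overset{\delta}{\longrightarrow}H_*(D)\longrightarrow0\:.\]
For a cycle $z\in D$ we have $\partial X_\zeta z=U_jz$, which means that $\delta X_\zeta p=\mathrm{id}$. Thus the rank of $X_\zeta$ on $H_*(P)$ is at least half of the dimension, and its kernel is no larger than its image. By Lemma \ref{lem:action}, the link is split.
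\end{proof}

\subsection{Positive braids and examples}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:braid} and of Theorem \ref{thm:necessary} d)]
We verify condition a) of Theorem \ref{thm:chordal}. Each sublink $\L_I$ is the closure of a positive braid, hence strongly quasi-positive. Two components cross in the diagram exactly when their linking number is non-zero. So $\L_I$ is split if $G[I]$ is disconnected.

Let $G[I]$ be connected. If $|I|=1$, then $\L_I$ is fibered by \cite{Stallings}. Otherwise, given positive integers $p_i$, replace each $L_i$ with $p_i$ parallel copies in the diagram. The result is the closure of a positive braid containing every generator, so it is fibered \cite{Stallings}. Its exterior contains the exterior of $\L_I$ as a piece cut off by incompressible tori. The fibration restricts to this piece \cite[Section 4]{EN}, where it represents the class $(p_i)_{i\in I}$. Hence $\L_I$ is positively fibered, and the corollary follows.

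If $\L$ is fibered then it is non-split, so $G$ is connected and $\L$ is acyclic by Theorem \ref{thm:chordal}. This proves d).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Let $m=n-1\geq2$. The closure of $\sigma_1\cdots\sigma_m\sigma_m\cdots\sigma_1$ consists of an unknot $O$ and $m$ of its meridians. Up to orientation, its large surgeries bound negative definite plumbing trees with no bad vertices, so it is an $L$-space link, see \cite{LiuY,OSplumbed}. Let $\L_q$ be obtained by replacing $O$ with its $(2,q)$-cable. For large odd $q$ this is again an $L$-space link \cite[Proposition 2.8]{BG}. Different values of $q$ give different links, since one component is the torus knot $T_{2,q}$.

The link $\L_q$ is the closure of a positive braid, and its linking graph is a star with $m$ leaves. By Corollary \ref{cor:braid} it is acyclic, fibered and strongly quasi-positive, and $H(\s-\bm1)=m$.

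Its exterior is the union of a cable space and the product of a circle with a disk with $m$ holes. Both Seifert pieces have hyperbolic base, and their fibers do not match. So every essential annulus is isotopic to a vertical one in a piece. The fibers have slope $2q$ on $T_{2,q}$ and slope $0$ on the other components. Hence no essential annulus is meridional, and $\L_q$ is prime.
\end{proof}

\begin{remark}
Fiberedness cannot be dropped from Theorem \ref{thm:necessary}, even for $n=2$. Let $K$ be a non-trivial $L$-space knot of genus $g$, and let $\L$ be the oriented boundary of an annulus with core $K$ and framing $2g-1$. As an unoriented link this is the $(2,4g-2)$-cable of $K$, so it is an $L$-space link \cite{GH}. It is not fibered, because the annulus is not a Hopf band. By \cite{Rudolph}, it is strongly quasi-positive exactly when $K$ has maximal Thurston--Bennequin number $2g-1$, which is true for the right-handed trefoil. A characterization of all strongly quasi-positive $L$-space links would therefore have to address the conjecture of Lidman and Sivek \cite{LS} that this equality holds for every $L$-space knot.
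\end{remark}

\begin{thebibliography}{99}
\bibitem{Bennequin} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque, \textbf{107--108} (1983), pp. 87--161.
\bibitem{BG} M. Borodzik and E. Gorsky, \emph{Immersed concordances of links and Heegaard Floer homology}, Indiana Univ. Math. J., \textbf{67} (2018), pp. 1039--1083.
\bibitem{BLZ} M. Borodzik, B. Liu and I. Zemke, \emph{Lattice homology, formality, and plumbed $L$-space links}, arXiv:2210.15792.
\bibitem{Cavallo18} A. Cavallo, \emph{The concordance invariant tau in link grid homology}, Algebr. Geom. Topol., \textbf{18} (2018), pp. 1917--1951.
\bibitem{Cavallo20} A. Cavallo, \emph{Detecting fibered strongly quasi-positive links}, arXiv:2004.02233.
\bibitem{CL} A. Cavallo and B. Liu, \emph{Fibered and strongly quasi-positive $L$-space links}, arXiv:2004.03520.
\bibitem{Dirac} G. A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg, \textbf{25} (1961), pp. 71--76.
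\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Annals of Mathematics Studies 110, Princeton University Press, 1985.
\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom., \textbf{18} (1983), pp. 445--503.
\bibitem{Ghiggini} P. Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math., \textbf{130} (2008), pp. 1151--1169.
\bibitem{GH} E. Gorsky and J. Hom, \emph{Cable links and $L$-space surgeries}, Quantum Topol., \textbf{8} (2017), pp. 629--666.
\bibitem{GN} E. Gorsky and A. N\'emethi, \emph{Lattice and Heegaard Floer homologies of algebraic links}, Int. Math. Res. Not. IMRN, (2015), no. 23, pp. 12737--12780.
\bibitem{Hedden} M. Hedden, \emph{Notions of positivity and the Ozsv\'ath-Szab\'o concordance invariant}, J. Knot Theory Ramifications, \textbf{19} (2010), pp. 617--629.
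\bibitem{HSZ} K. Hendricks, M. Stoffregen and I. Zemke, \emph{Link Floer homology, nonformality, and the Borromean rings}, arXiv:2608.25295.
\bibitem{Juhasz} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol., \textbf{12} (2008), pp. 299--350.
\bibitem{LS} T. Lidman and S. Sivek, \emph{Contact structures and reducible surgeries}, Compos. Math., \textbf{152} (2016), pp. 152--186.
\bibitem{LiuY} Y. Liu, \emph{$L$-space surgeries on links}, Quantum Topol., \textbf{8} (2017), pp. 505--570.
\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics 227, Springer, 2005.
\bibitem{Ni06} Y. Ni, \emph{A note on knot Floer homology of links}, Geom. Topol., \textbf{10} (2006), pp. 695--713.
\bibitem{Ni07} Y. Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math., \textbf{170} (2007), pp. 577--608.
\bibitem{Ni14} Y. Ni, \emph{Homological actions on sutured Floer homology}, arXiv:1010.2808.
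\bibitem{OSplumbed} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol., \textbf{7} (2003), pp. 185--224.
\bibitem{OS05} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology, \textbf{44} (2005), pp. 1281--1300.
\bibitem{OSlinks} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol., \textbf{8} (2008), pp. 615--692.
\bibitem{OSnorm} P. Ozsv\'ath and Z. Szab\'o, \emph{Link Floer homology and the Thurston norm}, J. Amer. Math. Soc., \textbf{21} (2008), pp. 671--709.
\bibitem{Rudolph} L. Rudolph, \emph{An obstruction to sliceness via contact geometry and ``classical'' gauge theory}, Invent. Math., \textbf{119} (1995), pp. 155--163.
\bibitem{Stallings} J. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math., \textbf{32} (1978), part 2, pp. 55--60.
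\bibitem{Thurston} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc., \textbf{59} (1986), no. 339, pp. 99--130.
\bibitem{Wang} J. Wang, \emph{Link Floer homology also detects split links}, Bull. Lond. Math. Soc., \textbf{53} (2021), pp. 1037--1044.
\bibitem{Zemke} I. Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.
\end{thebibliography}
\end{document}
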